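\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tPhi}{\tilde{\Phi}}
\newcommand{\hU}{\hat{U}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\pr}{\mathrm{pr}}
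\newcommand{\Cr}{\cC_1,\ldots,\cC_r}
\newcommand{\holC}{\Hom_{\Cr}(\pi_1(\Si),G)}

\begin{document}

\title[Components of spaces of surface group representations]
{Connected components of spaces of surface group representations:
all compact surfaces and all compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ho and Liu found the components of the space of representations of a
nonorientable surface group in a compact connected Lie group, with prescribed
boundary conjugacy classes, when the number of crosscaps is not $1$, $2$ or $4$.
We determine the components for every compact surface and every compact Lie
group, connected or not. The topological obstruction separates them unless the
surface is a projective plane with holes. In that case they are the orbits of an
explicit group of affine maps on a finite set. We also treat complex reductive
groups for a range of surfaces that includes all closed surfaces of nonpositive
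Euler characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Goldman \cite{G} conjectured, and J.~Li \cite{Li} proved, that the topological
type of the associated bundle separates the components of $\Hom(\pi_1(\Si),G)$
when $\Si$ is a closed orientable surface of genus at least two and $G$ is a
connected complex semisimple group. For compact connected $G$ the analogous
statement follows from \cite{AB}.

Ho and Liu \cite{HL1,HL2} took up nonorientable surfaces and surfaces with
boundary. Let $G$ be compact and connected, and let $\Si$ have $r\ge0$ boundary
circles. Given conjugacy classes $\Cr$ (the \emph{markings}), let $\holC$ be the
space of representations sending the $j$th boundary loop into $\cC_j$. Let
$J\subset\pi_1(G)$ be generated by the images of the groups $\pi_1(\cC_j)$. By
\cite{HL2}, if $\Si$ has $m\ne1,2,4$ crosscaps, the components correspond to the
elements of $\pi_1(G)/(2\pi_1(G)+J)$. The closed surface with $m=4$ was later
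handled by Yang--Mills theory \cite[Theorem 5.6]{HL3}. For the closed Klein
bottle there are results for particular groups: a connectivity estimate of Ramras
for unitary groups (see \cite[Theorem 5.8]{HL3}), and Baird's computations for
$SU(2)$ and $SU(3)$ \cite{Ba1,Ba2}.

Our first goal is to settle all the excluded cases.

\begin{thm}\label{thm:two}
Let $G$ be a compact connected Lie group, and let $\Si$ be a compact
nonorientable surface with $m\ge2$ crosscaps. For any markings there is a
bijection
$$\pi_0(\holC/G)\to\pi_1(G)/(2\pi_1(G)+J).$$
\end{thm}

For $m=1$ the answer is different. Let $\ft$ be the Lie algebra of a maximal
torus, with Weyl group $W$, integral lattice $\Lambda$ and coroot lattice $Q$.
Let $\Lambda_J\subset\Lambda$ be the preimage of $J\subset\pi_1(G)=\Lambda/Q$. A
closed alcove $\fA\subset\ft$ with $0\in\fA$ parametrizes the conjugacy classes
of the universal cover $\tG$. Choose classes $\cD_j\subset\tG$ over the $\cC_j$
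and put
$$\Delta=\{\xi\in\fA\mid\exp\xi\in\cD_1\cdots\cD_r\}.$$
This is the polytope of the multiplicative eigenvalue problem, whose
inequalities are known \cite{AW,Be,TW}. Let $W_\Delta$ be the subgroup of
$\Lambda_J\rtimes W$ generated by the elements $w$ with
$w\Delta\cap\Delta\ne\emptyset$. It acts on $\Lambda/2\Lambda$ by affine maps.

\begin{thm}\label{thm:one}
Let $G$ be a compact connected Lie group, and let $\Si$ be a projective plane
with $r\ge0$ holes. For any markings there is a bijection
$$\pi_0(\holC/G)\to W_\Delta\backslash(\Lambda/2\Lambda).$$
\end{thm}

So there are at most $2^{\operatorname{rank}G}$ components, with equality for one
generic marking. For simple, simply connected groups we can say exactly when the
formula of Theorem \ref{thm:two} remains true for $m=1$.

\begin{cor}\label{cor:walls}
In Theorem \ref{thm:one}, let $G$ be simple and simply connected. Then $\holC$ is
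connected if and only if $\Delta$ meets every wall of $\fA$, with one exception:
for $G\cong Sp(N)$, $N\ge1$, it need not meet the wall of the long simple root.
\end{cor}

For instance, for $G=SU(2)$ there is one component if $-1\in\cC_1\cdots\cC_r$,
and there are two otherwise.

Our second goal is to allow $G$ to be disconnected. Earlier work in this
direction concerns closed orientable surfaces of genus at least two: see
\cite{AMW} for compact groups with two components, and Garc\'{\i}a-Prada and
Oliveira \cite{GO} for arbitrary complex reductive groups. For a compact
connected surface $\Si$ write
$$\pi_1(\Si)=\langle x_1,\ldots,x_n,y_1,\ldots,y_r\mid R(x)\,y_1\cdots y_r\rangle,$$
where $R=\prod_{i=1}^\ell[x_{2i-1},x_{2i}]$ and $n=2\ell$ in the orientable case,
and $R=x_1^2\cdots x_m^2$ and $n=m$ otherwise. Let
$\epsilon:\pi_1(\Si)\to\{\pm1\}$ be the orientation character.

Let $G^0$ be the identity component of $G$. Markings are now $G^0$-conjugacy
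classes in $G$. The homomorphism $\theta:\pi_1(\Si)\to\pi_0(G)$ induced by a
representation is locally constant, so we fix $\theta$, with
$\cC_j\subset\theta(y_j)$. The space to be studied is $X=\Phi^{-1}(e)$, where
\begin{gather*}
M=\theta(x_1)\times\cdots\times\theta(x_n)\times\cC_1\times\cdots\times\cC_r,\\
\Phi:M\to G^0,\qquad\Phi(a,d)=R(a)\,d_1\cdots d_r .
\end{gather*}
Through $\theta$, the group $\pi_1(\Si)$ acts on $K=\pi_1(G^0)$ and on the Lie
algebra $\fh$ of the center of $G^0$. Let $J_j$ be the image of $\pi_1(\cC_j)$ in
$\pi_1(\theta(y_j))$, which we identify with $K$ by right translation. Put
$J=\sum_jJ_j$, $G_{ss}=[G^0,G^0]$, and
$$B=J+\sum_{\gamma\in\pi_1(\Si)}(\epsilon(\gamma)\gamma-1)K,\quad
\fh_\theta=\sum_{\gamma\in\pi_1(\Si)}(\epsilon(\gamma)\gamma-1)\fh,\quad
G_\theta=\exp(\fh_\theta)G_{ss}.$$

\begin{thm}\label{thm:main}
Let $G$ be any compact Lie group, and let $n\ge2$. Then $X$ is nonempty if and
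only if $\Phi(\bg)\in G_\theta$ for one, equivalently every, $\bg\in M$. In that
case $\pi_0(X)$ is in bijection with the torsion subgroup of $K/B$.
\end{thm}

For connected $G$ this is Theorem \ref{thm:two} together with the orientable
results of \cite{HL2}. As another example, on a closed surface with $n\ge2$ the
space $\Hom(\pi_1(\Si),O(N))$ has $2^{n+1}$ components if $N\ge3$, and
$2^{n+1}-1$ if $N=2$. The remaining surfaces are treated, for every compact $G$,
in Theorem \ref{thm:sphere} ($n=0$) and Theorem \ref{thm:plane} ($n=1$). There
the answer is given in terms of Meinrenken's twisted eigenvalue polytopes
\cite{M}, whose inequalities we do not compute.

Finally we return to complex groups, where the same definitions make sense.

\begin{thm}\label{thm:complex}
The conclusions of Theorem \ref{thm:main} hold for every complex reductive group
$G$, connected or not, if $n\ge3$ (with arbitrary markings), or if $n=2$ and
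$r=0$.
\end{thm}

For closed orientable surfaces, see \cite{Li}, \cite{GO} and the appendix by Ho
and Liu to \cite{LR}. We do not settle the complex case with $n\le2$ and $r>0$;
for $GL_N$ and orientable surfaces it is the subject of recent work of Shu
\cite{Sh}.

The main input in the compact case is the convexity theorem for products of
conjugacy classes, due to Meinrenken and Woodward \cite{MW} (see also \cite{AMM})
and, in its twisted form, to Meinrenken \cite{M}. We apply it after cutting the
surface along a two-sided curve. Regluing then amounts to intersecting a polytope
with a diagonal, whether or not the gluing reverses orientation. The obstruction
map is adapted from \cite{G,HL2}. For complex groups we use the point-counting
method of Liebeck and Shalev \cite{LS2}.

Section \ref{sec:pre} collects background. Section \ref{sec:simply} deals with
groups whose identity component is simply connected, Section \ref{sec:general}
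with all compact groups, and Section \ref{sec:complex} with complex groups.
Section \ref{sec:moduli} restates the results for flat bundles.

\section{Preliminaries}\label{sec:pre}

\subsection{Compact Lie groups}\label{sec:groups}
The universal cover of $G^0$ is $\tG=\fh\times U$, where $U$ is the universal
cover of $G_{ss}$, a compact group. Every automorphism of $G^0$ lifts to $\tG$
and preserves both factors. We identify $K$ with the kernel of $\tG\to G^0$, a
central subgroup, and write it additively when we regard it as a module. The
projection $\pr:K\to\fh$ has finite kernel, and its image is generated by a basis
of $\fh$.

\subsection{Conjugacy classes}\label{sec:classes}
Let $\hU$ be a Lie group whose identity component $U$ is compact and simply
connected. There may be infinitely many components. A \emph{class} in $\hU$ means
a $U$-conjugacy class, and $E/U$ is the space of classes in a component $E$. The
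Killing form gives $\hU$ a Riemannian metric invariant under translations and
inversion, and we give $E/U$ the quotient metric.

Fix a pinning of $U$. Let $\fs$ be the Lie algebra of the maximal torus, with
Weyl group $W$ and coroot lattice $Q$. For a diagram automorphism $\sigma$, let
$\fs^\sigma$ and $W^\sigma$ be the fixed points, let $\Lambda_\sigma$ be the
orthogonal projection of $Q$ to $\fs^\sigma$, and put
$\cW_\sigma=\Lambda_\sigma\rtimes W^\sigma$. This is an affine reflection group
on $\fs^\sigma$. Let $\fA_\sigma$ be its closed alcove that contains $0$ and lies
in the positive chamber.

\begin{fact}[{\cite[Theorem 3.4]{Bo}, \cite[\S2.2]{M}}]\label{fact:classes}
The centralizer $Z_U(g)$ is connected for every $g\in\hU$. Every component $E$
contains an element $p$ that acts on $U$ by a diagram automorphism $\sigma$. The
map $\xi\mapsto\exp(\xi)p$ induces homeomorphisms
$\fA_\sigma\cong\fs^\sigma/\cW_\sigma\cong E/U$, and $\exp(\fs^\sigma)$ is a
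maximal torus of $Z_U(\exp(\xi)p)$ for every $\xi\in\fs^\sigma$.
\end{fact}

\begin{lm}\label{lm:isometry}
The map $\fA_\sigma\to E/U$ is an isometry.
\end{lm}
\begin{proof}
Let $\xi,\xi'\in\fA_\sigma$ and $g=\exp(\xi)p$. The segment from $\xi$ to $\xi'$
gives a path of length $|\xi'-\xi|$ between the two classes. Conversely, take a
shortest path between them, starting at $g$. It is a geodesic $\exp(tv)g$,
$0\le t\le1$, perpendicular to the class of $g$, so $v$ lies in the Lie algebra
of $Z_U(g)$. After conjugating by $Z_U(g)$ we have $v\in\fs^\sigma$. Then
$\xi+v\in\cW_\sigma\xi'$. The distance between two orbits of a reflection group
is attained in a single closed alcove, so $|v|\ge|\xi'-\xi|$.
\end{proof}

Isometries between convex sets are affine. Hence $E/U$ is a convex polytope in a
way that does not depend on $p$. The maps between these polytopes induced by
inversion, or by conjugation by an element of $\hU$, are affine.

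\begin{fact}[{\cite[Theorems 1.1 and 1.2]{M}}]\label{fact:convex}
Let $E_1,\ldots,E_k$ be components of $\hU$ with $E_1\cdots E_k=U$. For classes
$D_i\subset E_i$, the space
$$\{(d_1,\ldots,d_k)\in D_1\times\cdots\times D_k\mid d_1\cdots d_k=e\}$$
is empty or connected. The tuples $(D_1,\ldots,D_k)$ for which it is nonempty
form a compact convex polytope in $\prod_iE_i/U$.
\end{fact}

The statements in \cite{M} use twisted conjugacy classes of $U$. To translate,
choose $p_i\in E_i$ as in Fact \ref{fact:classes} with $p_1\cdots p_k=e$. Write
$d_i=u_ip_i$, and let $g_i$ be the conjugate of $u_i$ by $p_1\cdots p_{i-1}$.
Then $g_i$ runs through a twisted class, and the equation reads
$g_1\cdots g_k=e$. Theorem 1.2 of \cite{M} is applied to the fusion product of
these classes.

\subsection{Connected components}\label{sec:topology}
We often use the following elementary fact: \emph{a quotient map with connected
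fibers induces a bijection on connected components}. It applies to proper
surjections of locally compact Hausdorff spaces, to open surjections, and to
orbit maps of connected groups. Our spaces are real analytic sets, locally finite
unions of polytopes, or quotients of these. They are therefore locally connected,
and $\pi_0(Y/\Gamma)=\pi_0(Y)/\Gamma$ for any group $\Gamma$ acting on such a
space $Y$.

\begin{lm}\label{lm:translates}
Let a discrete group $\Gamma$ act properly on a Euclidean space, and let $\Delta$
be a nonempty compact convex set. Let $\Gamma_\Delta$ be generated by the
$\gamma$ with $\gamma\Delta\cap\Delta\ne\emptyset$. The components of
$\Gamma\Delta$ are the sets $\gamma\Gamma_\Delta\Delta$, so that
$\pi_0(\Gamma\Delta)=\Gamma/\Gamma_\Delta$.
\end{lm}
\begin{proof}
Induction on word length shows that $\Gamma_\Delta\Delta$ is connected. If
$\gamma\Delta$ meets $\gamma'\Delta$, then $\gamma^{-1}\gamma'\in\Gamma_\Delta$.
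So the sets attached to different cosets are disjoint. They are closed and form a
locally finite family.
\end{proof}

\section{Simply connected case}\label{sec:simply}

Let $\hU$ be as in Section \ref{sec:classes}. We treat a handle and a pair of
crosscaps by one argument.

\begin{pro}\label{pro:handle}
Let $E,E'$ be components of $\hU$. Fix a sign, and put
$\mu(a,b)=aba^{-1}b^{\pm1}$ for $(a,b)\in E\times E'$. Let $E''$ be the component
containing the image of $\mu$. Then $\mu^{-1}(g)$ is nonempty and connected for
every $g\in E''$.
\end{pro}
\begin{proof}
Let $D$ be the class of $g^{-1}$. Fix $a_0\in E$, and for a class $C\subset E'$
put $C^*=a_0Ca_0^{-1}$. By Lemma \ref{lm:isometry} and Fact \ref{fact:convex},
$$\Pi=\{(C',C)\in E'/U\times E'/U\mid e\in(C')^*\,C^{\pm1}D\}$$
is compact and convex.

We first show that $\Pi$ meets the diagonal. Given $C$, choose $b\in C$. The
element $gb^{\mp1}$ lies in $a_0E'a_0^{-1}$, hence in $(C')^*$ for some $C'$, and
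then $(C',C)\in\Pi$. So there is a sequence $C_0,C_1,\ldots$ with
$(C_{i+1},C_i)\in\Pi$ for all $i$. The average of the first $N$ of these pairs
lies in $\Pi$, and its two coordinates differ by $(C_N-C_0)/N$. Let $N\to\infty$.
It follows that the convex set $\Pi_0=\{C\mid(C,C)\in\Pi\}$ is nonempty. (This is
an easy case of Kakutani's fixed point theorem.)

Let $Z=\{(a,b)\mid\mu(a,b)^{-1}\in D\}$, and let $f:Z\to E'/U$ send $(a,b)$ to
the class of $b$. For a class $C\subset E'$ consider
\begin{align*}
f^{-1}(C)&\to Y_C=\{(b_1,b_2,d)\in C^*\times C^{\pm1}\times D\mid b_1b_2d=e\},\\
(a,b)&\mapsto(aba^{-1},\,b^{\pm1},\,\mu(a,b)^{-1}).
\end{align*}
Since $E=a_0U$, this map is onto, and each fiber is a coset of a centralizer
$Z_U(b)$. These are connected by Fact \ref{fact:classes}. The space $Y_C$ is
nonempty exactly when $C\in\Pi_0$, and it is then connected by Fact
\ref{fact:convex}. All the spaces are compact. Hence $f$ has image $\Pi_0$ and
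connected fibers, and $Z$ is nonempty and connected.

Finally, $\mu^{-1}(g)/Z_U(g)\cong Z/U$, and $Z_U(g)$ is connected. So
$\mu^{-1}(g)$ is nonempty and connected.
\end{proof}

\begin{cor}\label{cor:simply}
Let $n\ge2$. For components $E_i$ and classes $D_j$ of $\hU$, the map
$(a,d)\mapsto R(a)d_1\cdots d_r$ sends $\prod_iE_i\times\prod_jD_j$ onto a
component of $\hU$, and its fibers are connected.
\end{cor}
\begin{proof}
The word $R(a)$ begins with $[a_1,a_2]$ or with $a_1^2a_2^2$. In the second case
the change of variables $a=a_1$, $b=a_1a_2$ gives $a_1^2a_2^2=aba^{-1}b$. Take a
fiber of our map and forget its first two coordinates. This maps it to a compact
connected manifold, with nonempty connected fibers by Proposition
\ref{pro:handle}.
\end{proof}

\begin{rem}\rm
For $E=E'=U$, the surjectivity of the commutator map is Got\^o's theorem
\cite{Go}. Proposition \ref{pro:handle} extends it to any pair of components.
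\end{rem}

\section{General case}\label{sec:general}

\subsection{The obstruction map}\label{sec:obstruction}
The covering $\tG\to G^0$ need not extend to a covering group of $G$, so we pass
to a free group. Fix $\bg_0\in M$. Let $F$ be the free group on the $x_i$ and
$y_j$, and put $\omega=R(x)y_1\cdots y_r\in F$. Sending the generators to the
coordinates of $\bg_0$ defines a homomorphism $F\to G$, and hence an action of
$F$ on $\tG$. We obtain a homomorphism
$$\rho:\tG\rtimes F\to G,$$
and we put $\hU=U\rtimes F$. The actions of $F$ on $K$ and $\fh$ factor through
$\pi_1(\Si)$.

Let $\cD_j$ be the $\tG$-conjugacy class of $y_j$ in $\tG\rtimes F$, and let
$D_j$ be its class in $\hU$. Then $\cD_j\cong(1-y_j)\fh\times D_j$. The map
$\cD_j\to\cC_j$ is a connected regular covering with group
$\{k\in K\mid k\cD_j=\cD_j\}$. By covering theory this group is $J_j$. In
particular $J$ agrees with the group used in \cite{HL2}, and
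\begin{equation}\label{eq:J}
(1-y_j)K\subset J_j,\qquad\pr(J_j)\subset(1-y_j)\fh .
\end{equation}
Thus $\tM=\prod_i\tG x_i\times\prod_j\cD_j$ is a regular covering of $M$ with
group $K^n\times\prod_jJ_j$. The formula for $\Phi$ defines a lift
$\tPhi:\tM\to\tG\omega$.

Let $\tK=\{\kappa\in\tG\omega\mid\rho(\kappa)=e\}$. The group $K$ acts simply
transitively on $\tK$, and every element of $\tK$ centralizes $\tG$. The preimage
of $X$ in $\tM$ is the disjoint union of the spaces
$\tX_\kappa=\tPhi^{-1}(\kappa)$, $\kappa\in\tK$.

\begin{lm}\label{lm:fox}
There is a homomorphism $\partial:K^n\times\prod_jJ_j\to K$, with image $B$, such
that $\tPhi(\delta\tilde{\bg})=\partial(\delta)\tPhi(\tilde{\bg})$.
\end{lm}
\begin{proof}
We obtain $\partial$ by moving the factors from $K$ to the left of the word. A
block $x_i^2$ contributes $(1+x_i)k_i$. A block $[a,b]$ contributes
$$(1-aba^{-1})k+(1-aba^{-1}b^{-1}a^{-1})\,ak'.$$
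The elements $aba^{-1}$ and $aba^{-1}b^{-1}a^{-1}$ generate $\langle a,b\rangle$,
so these contributions fill out $(1-a)K+(1-b)K$. Each contribution is then acted
on by the part of the word to its left. For a block of $R$, that prefix moves any
element of $K$ by a sum of contributions of earlier blocks. By induction,
$\partial(K^n)=\sum_i(\epsilon(x_i)x_i-1)K$.

The prefix of $y_j$ acts as $(y_j\cdots y_r)^{-1}$. By \eqref{eq:J}, it preserves
$J_j$ modulo $\sum_{i>j}J_i$. Downward induction gives
$\partial(\prod_jJ_j)=J$. The sum of the two images contains
$(\epsilon(\gamma)\gamma-1)K$ for each generator $\gamma$, hence for all
$\gamma$, and so it equals $B$.
\end{proof}

We get a locally constant \emph{obstruction map} $o:X\to\tK/B$, with
\begin{equation}\label{eq:fiber}
o^{-1}([\kappa])=\tX_\kappa/\Ker\partial .
\end{equation}

The splitting $\tG=\fh\times U$ splits $\tPhi$ as a product of a linear map
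$\Phi_\fh:\fh^n\times\prod_j(1-y_j)\fh\to\fh$ and the word map
$\Phi_U:\prod_iUx_i\times\prod_jD_j\to U\omega$. The proof of Lemma \ref{lm:fox},
with $\fh$ and $(1-y_j)\fh$ in place of $K$ and $J_j$, shows that $\Phi_\fh$ has
image $\fh_\theta$. Write $\kappa=(\kappa_\fh,u)\omega$ and $\kappa_U=u\omega$.
Then
\begin{equation}\label{eq:split}
\tX_\kappa=\Phi_\fh^{-1}(\kappa_\fh)\times\Phi_U^{-1}(\kappa_U).
\end{equation}
Call $\kappa$ \emph{admissible} if $\kappa_\fh\in\fh_\theta$. The first factor in
\eqref{eq:split} is an affine space if $\kappa$ is admissible, and is empty
otherwise.

\begin{lm}\label{lm:admissible}
Admissible elements exist if and only if $\Phi(\bg)\in G_\theta$ for one,
equivalently every, $\bg\in M$. In that case they are the preimage in $\tK$ of a
single orbit of the torsion subgroup of $K/B$ on $\tK/B$.
\end{lm}
\begin{proof}
We have $\rho(\fh_\theta\times U)=G_\theta$ and $\rho(\omega)=\Phi(\bg_0)$. So an
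admissible $\kappa$ exists exactly when $\Phi(\bg_0)\in G_\theta$. Also
$\Phi(M)\subset G_\theta\Phi(\bg_0)$, because $\Phi_\fh$ takes values in
$\fh_\theta$.

If $\kappa$ is admissible and $k\in K$, then $k\kappa$ is admissible exactly when
$\pr(k)\in\fh_\theta$. By \eqref{eq:J}, $\pr(B)$ spans $\fh_\theta$. In view of
Section \ref{sec:groups}, $\pr(k)\in\fh_\theta$ if and only if a nonzero multiple
of $k$ lies in $B$.
\end{proof}

\subsection{Surfaces other than the projective plane}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:two}]
Let $n\ge2$. By Corollary \ref{cor:simply}, $\Phi_U^{-1}(\kappa_U)$ is nonempty
and connected for every $\kappa$. By \eqref{eq:fiber} and \eqref{eq:split}, $o$
is a bijection from $\pi_0(X)$ onto the set of admissible classes. Lemma
\ref{lm:admissible} now gives Theorem \ref{thm:main}.

If $G$ is connected and $\Si$ is nonorientable, then $G_\theta=G$ and $B=2K+J$,
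so $K/B$ is finite. Dividing by the connected group $G$ does not change $\pi_0$.
This gives Theorem \ref{thm:two}.
\end{proof}

For the sphere with holes we record the following direct consequence of \cite{M}.

\begin{thm}\label{thm:sphere}
Let $G$ be a compact Lie group, and let $n=0$. Then $o$ is a bijection from
$\pi_0(X)$ onto the set of admissible classes $[\kappa]$ with
$\kappa_U\in D_1\cdots D_r$.
\end{thm}
\begin{proof}
Since $\kappa_U$ centralizes $U$, the set $\{\kappa_U^{-1}\}$ is a class. Apply
Fact \ref{fact:convex} to $D_1,\ldots,D_r,\{\kappa_U^{-1}\}$, and use
\eqref{eq:fiber} and \eqref{eq:split}.
\end{proof}

\subsection{The projective plane}
We begin with connected groups, using the notation of Theorem \ref{thm:one}.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Inverting the crosscap generator, we may write
$X=\{(c,d)\mid d_1\cdots d_r=c^2\}$. This is the quotient by
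$K\times\prod_jJ_j$ of the space of $(c,d)\in\tG\times\prod_j\cD_j$ with
$d_1\cdots d_r=c^2k$ for some $k\in K$. The map $(c,d)\mapsto(c,k)$ from this
space onto
$$Y=\{(c,k)\in\tG\times K\mid c^2k\in\cD_1\cdots\cD_r\}$$
is proper. Its fibers are connected by Fact \ref{fact:convex}, because each
$\cD_j$ is a point of $\fh$ times a class of $U$. So $\pi_0(X)$ is the set of
components of the quotient of $Y$ by conjugation and by the maps
$(c,k)\mapsto(uc,ku^{-2}j)$, where $u\in K$ and $j\in J$.

Put $P=\{\eta\in\ft\mid\exp\eta\in\cD_1\cdots\cD_r\}=(Q\rtimes W)\Delta$. The set
$\Delta$ is nonempty, compact and convex. Since $J$ preserves
$\cD_1\cdots\cD_r$, we also have $P=(\Lambda_J\rtimes W)\Delta$.

Up to conjugation, write $c=\exp\xi$ and $k=\exp\lambda$, with $\xi\in\ft$ and
$\lambda\in\Lambda$. The condition defining $Y$ is $\eta=2\xi+\lambda\in P$. The
identifications among the pairs $(\xi,\lambda)$ are generated by
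$$(\xi,\lambda)\sim(w\xi,w\lambda)\sim(\xi+\zeta,\lambda-2\zeta)
\sim(\xi,\lambda+\nu),$$
where $w\in W$, $\zeta\in\Lambda$ and $\nu\in\Lambda_J$. In the coordinates
$(\eta,\lambda)$, the quotient is $P\times(\Lambda/2\Lambda)$ modulo the diagonal
action of $\Lambda_J\rtimes W$. By Lemma \ref{lm:translates},
$\pi_0(P)=(\Lambda_J\rtimes W)/W_\Delta$. Hence
$\pi_0(X)=W_\Delta\backslash(\Lambda/2\Lambda)$.
\end{proof}

The next proof uses the subdivision of $2\fA$ into alcoves, familiar from
Peterson's count of abelian ideals \cite{Ko}.

\begin{proof}[Proof of Corollary \ref{cor:walls}]
Here $\Lambda=\Lambda_J=Q$. The alcove $\fA$ is a strict fundamental domain for
$\cW=Q\rtimes W$, so $W_\Delta$ is generated by the reflections in the walls of
$\fA$ that meet $\Delta$. We claim that $W_\Delta$ is transitive on $Q/2Q$ if and
only if every simple reflection $s\notin W_\Delta$ acts trivially on $Q/2Q$. The
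``if'' part holds because $\cW$ is transitive.

Conversely, suppose that $W_\Delta$ is transitive. The stabilizer of $0\in Q/2Q$
is $\cW'=2Q\rtimes W$, a reflection group with fundamental alcove $2\fA$. Hence
$$\cW\Delta/\cW'\cong\bigcup_{w\fA\subset2\fA}w\Delta$$
is connected. By Lemma \ref{lm:translates}, every $w$ with $w\fA\subset2\fA$ lies
in $W_\Delta$. Let $s\notin W_\Delta$ be a simple reflection. For each such $w$
the adjacent alcove $ws\fA$ is not contained in $2\fA$. So $wsw^{-1}$ is the
reflection in a wall of $2\fA$, and it lies in $\cW'$. These $w$ represent all
cosets $\cW'w$. Therefore all conjugates of $s$ lie in $\cW'$, which proves the
claim.

A reflection $\lambda\mapsto\lambda-(\alpha(\lambda)-j)\alpha^\vee$ acts
trivially on $Q/2Q$ exactly when $j$ is even and $\alpha(Q)\subset2\Z$, since
$\alpha^\vee\notin2Q$. The affine simple reflection has $j=1$. A simple root has
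only even Cartan integers exactly when it is the long simple root of type $C_N$,
where $C_1=A_1$ and $C_2=B_2$.
\end{proof}

Now let $G$ be any compact Lie group, let $n=1$, and return to the notation of
Sections \ref{sec:classes} and \ref{sec:obstruction}. Choose $p\in Ux_1$ acting
on $U$ by a diagram automorphism $\sigma$. For $\kappa\in\tK$ put
$$D_\kappa=\kappa_U(D_1\cdots D_r)^{-1}\subset Up^2,\qquad
\Delta_\kappa=\{\eta\in\fA_{\sigma^2}\cap\fs^\sigma\mid\exp(\eta)p^2\in D_\kappa\}.$$
By Fact \ref{fact:convex}, $\Delta_\kappa$ is a convex polytope, possibly empty.
Let $K_1\subset Z(U)$ be the projection to $U$ of $\{k\in K\mid k+x_1k\in J\}$.
Let $\Lambda'$ be the orthogonal projection to $\fs^\sigma$ of
$\{\zeta\in\fs\mid\exp\zeta\in K_1\}$. Put
$$L=(\Lambda_{\sigma^2}\cap\fs^\sigma)+2\Lambda',\qquad\Gamma=L\rtimes W^\sigma .$$
The group $\Gamma$ acts on $\fs^\sigma$ and on the finite set $L/2\Lambda'$.

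\begin{thm}\label{thm:plane}
Let $G$ be a compact Lie group, and let $n=1$. The space $o^{-1}([\kappa])$ is
nonempty if and only if $\kappa$ is admissible and $\Delta_\kappa\ne\emptyset$.
In that case, with $\Gamma_{\Delta_\kappa}$ as in Lemma \ref{lm:translates},
there is a bijection
$$\pi_0(o^{-1}([\kappa]))\to\Gamma_{\Delta_\kappa}\backslash(L/2\Lambda').$$
\end{thm}
\begin{proof}
We may assume that $\kappa$ is admissible. By \eqref{eq:split} and Fact
\ref{fact:convex}, the components of $\tX_\kappa$ are those of
$Y_\kappa=\{c\in Up\mid c^2\in D_\kappa\}$. By the proof of Lemma \ref{lm:fox},
$\Ker\partial$ acts on $Y_\kappa$ through left multiplication by the elements of
$K_1$, all of which occur.

Every class in $Up$ contains an element $c=\exp(\eta/2)p$ with
$\eta\in\fs^\sigma$, and $c^2=\exp(\eta)p^2$. For $\zeta\in\fs$, the element
$\exp(\zeta)c$ is conjugate under $\exp\fs$ to $\exp(\zeta')c$, where $\zeta'$ is
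the projection of $\zeta$ to $\fs^\sigma$. Since $\Lambda_\sigma\subset\Lambda'$,
Fact \ref{fact:classes} and \eqref{eq:fiber} give
$$\pi_0(o^{-1}([\kappa]))=\pi_0(P)/(2\Lambda'\rtimes W^\sigma),\qquad
P=\{\eta\in\fs^\sigma\mid\exp(\eta)p^2\in D_\kappa\}.$$

We claim that $P=\Gamma\Delta_\kappa$. The automorphism $\sigma$ normalizes
$\cW_{\sigma^2}$ and preserves $\fA_{\sigma^2}$. Its centralizer in
$\cW_{\sigma^2}$ is $(\Lambda_{\sigma^2}\cap\fs^\sigma)\rtimes W^\sigma$. This
centralizer and $2\Lambda'$ both preserve $P$, so
$\Gamma\Delta_\kappa\subset P$. Conversely, let $\eta\in P$, and write
$\eta=w\eta_0$ with $w\in\cW_{\sigma^2}$ and $\eta_0\in\fA_{\sigma^2}$. The point
$\eta_0$ is unique, so $\sigma$ fixes it, and $\eta_0\in\Delta_\kappa$. The
possible $w$ form a $\sigma$-stable coset of a standard parabolic subgroup. The
unique shortest element of this coset commutes with $\sigma$, and so belongs to
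$\Gamma$. This proves the claim.

Thus $P$ is empty if $\Delta_\kappa$ is. Otherwise
$\pi_0(P)=\Gamma/\Gamma_{\Delta_\kappa}$ by Lemma \ref{lm:translates}. The
theorem follows because $\Gamma/(2\Lambda'\rtimes W^\sigma)=L/2\Lambda'$.
\end{proof}

\section{Complex reductive groups}\label{sec:complex}

Let $G$ be complex reductive. Now $\fh$ is a complex vector space, $\pr(K)$ is
generated by a complex basis of $\fh$, and $U$ is a simply connected complex
semisimple group. Section \ref{sec:obstruction} applies without change. We need a
substitute for Corollary \ref{cor:simply}.

Choose $p_i\in Ux_i$ acting on $U$ by diagram automorphisms $\sigma_i$. Define
$\Psi:U^n\to U$ by $R(u_1p_1,\ldots,u_np_n)=\Psi(u)R(p)$. This map is defined
over $\Z$, for the Chevalley form of $U$. We use the following estimate.

\begin{fact}[{\cite[Theorem 1.1]{LS1}}]\label{fact:zeta}
Let $S$ be a simple, simply connected Chevalley group with Coxeter number $h$,
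and let $t>2/h$. Then $\sum_{\chi\ne1}\chi(1)^{-t}\to0$ as $q\to\infty$, where
$\chi$ runs over the nontrivial irreducible characters of $S(\F_q)$.
\end{fact}

\begin{pro}\label{pro:complex}
If $n\ge3$, then $\Psi$ is open and its fibers are nonempty and connected.
\end{pro}
\begin{proof}
The map $\Psi$ is a product over the orbits of
$\langle\sigma_1,\ldots,\sigma_n\rangle$ on the simple factors. So we may assume
that $U=S^k$, with $S$ simple and the factors permuted transitively. Put
$N=(n-1)\dim U$. In every characteristic, each irreducible component of a fiber
has dimension at least $N$.

We count points in $H=U(\F_q)$, for odd $q$. Let $\pi$ be an irreducible unitary
representation of $H$ of degree $d_\pi$, and let $A_\pi$ be the average of
$\pi(\Psi(u))$ over $u\in H^n$. Fourier inversion gives
\begin{equation}\label{eq:count}
\#\Psi^{-1}(g)(\F_q)=|H|^{n-1}\sum_\pi d_\pi\operatorname{tr}(A_\pi\pi(g)^{-1}).
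\end{equation}
After applying automorphisms to the variables, $\Psi$ is a product of blocks in
separate variables. They have the form $v\,\tau(v)$ or
$a\,\alpha(b)\beta(a)^{-1}\gamma(b)^{-1}$, with automorphisms
$\tau,\alpha,\beta,\gamma$. Apply Schur orthogonality. The average of $\pi$ over
a block of the first kind is $d_\pi^{-1}$ times a unitary matrix if
$\pi\circ\tau\cong\bar\pi$, and is zero otherwise. Over a block of the second
kind it is zero or $d_\pi^{-2}$ times a unitary matrix. So the term of $\pi$ in
\eqref{eq:count} has absolute value at most $d_\pi^{2-n}$.

If $n\ge4$ or $S\ne SL_2$, Fact \ref{fact:zeta} shows that the nontrivial terms
have sum $o(1)$. Suppose that $n=3$, $S=SL_2$ and $k\ge2$. The three
automorphisms $\tau$ generate $\langle\sigma_1,\sigma_2,\sigma_3\rangle$, which
permutes the factors transitively. So $A_\pi=0$ unless all tensor factors of
$\pi$ are isomorphic up to duality. The nontrivial terms then total at most
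$2^k\sum_{\chi\ne1}\chi(1)^{-k}=o(1)$, by Fact \ref{fact:zeta} for $SL_2$.

In all these cases each fiber has $(1+o(1))q^N$ points over every large $\F_q$
over which it is defined. By the Lang--Weil estimate \cite{LW}, it is
geometrically irreducible of dimension $N$. The set of points of the scheme
$U_{\Z[1/2]}$ whose fiber has this property is constructible \cite[\S9]{EGA}, and
it contains all closed points. So it is the whole scheme, and the complex fibers
are irreducible of dimension $N$.

There remains $U=SL_2$ with $\Psi=u_1^2u_2^2u_3^2$ and $N=6$. The sum in
\eqref{eq:count} is now $\sum_\chi\nu(\chi)\chi(g^{-1})\chi(1)^{-2}$, where
$\nu(\chi)\in\{0,\pm1\}$ is the Frobenius--Schur indicator. There are $q+4$
characters, and the nontrivial ones have degree at least $(q-1)/2$. If
$g\ne\pm1$, then $\sum_\chi|\chi(g)|^2\le2q$, so the sum is $1+O(q^{-1})$ by
Cauchy--Schwarz. As before, the complex fibers over $g\ne\pm1$ are irreducible of
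dimension $6$.

The group $PSL_2(\F_q)$ has $(q+5)/2$ irreducible characters. Apart from the
trivial one and two of degree $(q\pm1)/2$, they have degree $q+O(1)$. Hence the
two fibers over $\pm1$ together have at most
$$2|H|^2\sum_{\chi\in\operatorname{Irr}PSL_2(\F_q)}\chi(1)^{-1}=(3+o(1))q^6$$
points. By Lang--Weil and constructibility, over $\C$ they have dimension $6$ and
at most three irreducible components in all.

The invertible substitution $c=u_1u_2u_3$, $a=u_1c^{-1}$, $b=cu_1u_2c^{-1}$ turns
$\Psi$ into $[a,b]c^2$. The commuting variety of $SL_2$ is irreducible of
dimension $4$ \cite{R1}. So $Y=\{[a,b]=1,\ c^2=-1\}$ is an irreducible component
of $\Psi^{-1}(-1)$. The curve
$$a=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad
b=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
c=\begin{pmatrix}it^{-1}&0\\0&-it\end{pmatrix}\qquad(t\in\C^*)$$
lies in $\Psi^{-1}(-1)$, and it meets $Y$ exactly when $t=\pm1$. So there is a
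second component, which meets $Y$. The fiber $\Psi^{-1}(1)$ is nonempty and
accounts for the third. Both fibers are therefore connected.

In every case $\Psi$ is a holomorphic map of manifolds all of whose fibers have
dimension $N$, so it is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Let $n\ge3$. The projection $\Phi_U^{-1}(\kappa_U)\to\prod_jD_j$ is the pullback
of $\Psi$ along the map $d\mapsto\kappa_U(d_1\cdots d_r)^{-1}R(p)^{-1}$. So it is
an open surjection with connected fibers onto a connected space. Hence
$\Phi_U^{-1}(\kappa_U)$ is nonempty and connected, and we conclude as for Theorem
\ref{thm:main}.

Let $n=2$ and $r=0$. Let $G_c$ be a maximal compact subgroup of $G$, and take
$\bg_0\in G_c^2$. Then $\tK$, $B$ and admissibility are the same for $G$ and for
$G_c$. By Theorem \ref{thm:main} and its proof, it is enough to show that every
component of $X$ contains a representation into $G_c$.

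A component is closed and $G^0$-invariant, so it contains a closed orbit. A
representation $\phi$ in that orbit has reductive Zariski closure $Z$ \cite{R2}.
Since $\pi_1(\Si)$ is virtually abelian, $Z^0$ is a torus. Hence
$Z=V\rtimes Z_c$, where $Z_c$ is compact and $V$ is the real vector group in the
polar decomposition of $Z^0$. The endomorphisms $(v,z)\mapsto(tv,z)$,
$0\le t\le1$, deform $\phi$ to a representation into $Z_c$. Finally, $Z_c$ is
$G^0$-conjugate to a subgroup of $G_c$.
\end{proof}

\section{Moduli spaces of flat principal $G$-bundles}\label{sec:moduli}

Prescribe $G$-conjugacy classes for the boundary holonomies. The moduli space of
flat $G$-bundles with these holonomies is the quotient by $G$ of a finite
disjoint union of spaces $X$, indexed by $\theta$ and by the components of the
prescribed classes. Its components are the orbits of $\pi_0(G)$ on the sets
$\pi_0(X)$ found above.

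For closed surfaces the result can be stated one bundle at a time. Let $\cM(P)$
be the space of gauge equivalence classes of flat connections on a principal
$G$-bundle $P$.

\begin{thm}\label{thm:moduli}
Let $G$ be a compact Lie group or a complex reductive group. Let $P$ be a
principal $G$-bundle over a closed connected surface $\Si$ with $\chi(\Si)\le0$.
Then $\cM(P)$ is nonempty if and only if the $G/G_{ss}$-bundle $P/G_{ss}$ admits
a flat connection, and in that case $\cM(P)$ is connected.
\end{thm}
\begin{proof}
The surface is a wedge of $n$ circles with a disc attached along $R$. So the
space of based maps $\Si\to BG$ is the homotopy fiber of the word map $G^n\to G$.
Bundles framed at the base point and inducing $\theta$ are therefore classified
by homotopy classes of pairs consisting of $\bg\in M$ and a path from $\Phi(\bg)$
to $e$. Lifting $\bg$ and then the path identifies this set with $\tK/B$, by
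Lemma \ref{lm:fox}. A representation corresponds to a constant path, so $o$ sends
it to the class of its framed bundle.

Frame $P$, and let $\theta$ and $[\kappa]$ be its invariants. Then $\cM(P)$ is
the image of $o^{-1}([\kappa])$ in $\Hom(\pi_1(\Si),G)/G$. By the proofs of
Theorems \ref{thm:main} and \ref{thm:complex}, $o^{-1}([\kappa])$ is nonempty
exactly when $\kappa_\fh\in\fh_\theta$, and it is then connected. Replacing $G$
by $G/G_{ss}$ changes neither $\kappa_\fh$ nor $\fh_\theta$.
\end{proof}

On the sphere, $\cM(P)$ is empty or a point. Thus $\RP^2$ is the only closed
surface on which $\cM(P)$ can be disconnected for these groups. This happens
already for the trivial $SU(2)$-bundle.

\end{document}
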